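\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ainf}{\mathbb{A}}
\newcommand{\QZ}{\QQ_p/\ZZ_p}
\newcommand{\tth}{\widetilde{\theta}}
\newcommand{\txi}{\widetilde{\xi}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\hS}{\widehat{S}}
\newcommand{\bE}{\overline{E}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
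\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title{On $p$-power torsion in the absolute de\thinspace Rham-Witt complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Davis and Patchkoria proved that the $p^r$-torsion of $W_n\Omega^1_A$ is free of rank one over $W_n(A)/p^r$ when $p$ is odd and $A$ is a $p$-torsion-free perfectoid ring containing all $p$-power roots of unity. We extend this in three ways, for every prime $p$. First, we compute the torsion for every perfectoid ring, by showing that its de\thinspace Rham-Witt complex is the de\thinspace Rham complex of its Witt vectors. Second, we determine exactly which $p$-torsion-free $\ZZ_{(p)}$-algebras have the freeness property. Third, we compute the torsion in all degrees for $p$-Cartier smooth algebras over a $p$-torsion-free perfectoid ring, and we show that the answer characterizes these among the $p$-cotangent smooth algebras. The proofs are algebraic.
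\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime and let $S$ be a $\ZZ_{(p)}$-algebra. This paper concerns torsion in the absolute $p$-typical de\thinspace Rham-Witt complex $W_n\Omega^*_S$, which was introduced by Hesselholt and Madsen \cite{HM04} for odd $p$ and by Costeanu \cite{Cos08} for $p=2$. For the ring of integers in an algebraic closure of a local field, the torsion was computed in level $n=1$ by Fontaine \cite{Fon81}, and in all levels (for odd $p$, with log poles) by Hesselholt \cite{Hes06}. The most general result of this kind known to us is due to Davis and Patchkoria \cite[Theorem~C]{DP}. They assume that $p$ is odd and that $A$ is a $p$-torsion-free perfectoid ring with a compatible system of primitive $p$-power roots of unity. They prove that
\[
W_n\Omega^1_A[p^r],\qquad T_p(W_n\Omega^1_A),\qquad \varprojlim_F T_p(W_n\Omega^1_A)
\]
are free of rank one over $W_n(A)/p^r$, $W_n(A)$ and $W(A^\flat)$ respectively.

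The introduction of \cite{DP} leaves four cases open: rings without roots of unity, such as $\ZZ_p[p^{1/p^\infty}]^\wedge$; rings with $p$-torsion; the prime $2$; and rings which are not complete. Our first theorem treats all four.

\begin{maintheorem}\label{thmA}
Let $p$ be any prime. Let $A$ be a $\ZZ_{(p)}$-algebra with bounded $p$-power torsion whose $p$-adic completion $\hA$ is perfectoid; for instance, $A$ may be any perfectoid ring. Let $B$ be the perfectoid ring $\hA/\hA[p^\infty]$, and let $n,r\geq1$.
\begin{enumerate}
\item The natural map $\Omega^*_{W_n(A)}\to W_n\Omega^*_A$ is an isomorphism. In degrees at least two, $p$ acts invertibly on both sides.
\item The module $W_n\Omega^1_A[p^r]$ is free of rank one over $W_n(B)/p^r$, and $T_p(W_n\Omega^1_A)$ is free of rank one over $W_n(B)$.
\item The Frobenius maps between these Tate modules are surjective, and $\varprojlim_F T_p(W_n\Omega^1_A)$ is free of rank one over $W(B^\flat)$. It is naturally isomorphic to the Breuil-Kisin twist $W(B^\flat)\{1\}$.
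\end{enumerate}
\end{maintheorem}

The proof is in Section~\ref{secA}. It produces explicit generators, and so answers a further question from \cite{DP}; see Remark~\ref{explicit}.

Davis and Patchkoria, crediting Kedlaya, also ask for the correct generality of their theorem when the ring is not complete. Our second theorem gives a necessary and sufficient condition, which involves only the ring and its K\"ahler differentials. A Tate module has no $p$-torsion, so it can be free of rank one over $W_n(S)$ only if $S$ has none. We therefore consider $p$-torsion-free rings. Following \cite{Rob08}, we call such a ring $S$ \emph{root closed} if $y\in S[1/p]$ and $y^p\in S$ imply $y\in S$.

\begin{maintheorem}\label{thmB}
Let $p$ be any prime and let $S$ be a $p$-torsion-free $\ZZ_{(p)}$-algebra. Then $W_n\Omega^1_S[p^r]$ is free of rank one over $W_n(S)/p^r$ for all $n,r\geq 1$ if and only if the following three conditions hold.
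\begin{enumerate}
\item[(a)] The ring $S$ is root closed, and for every $n$, the element $p$ is a unit multiple of a $p^n$-th power in $\hS$.
\item[(b)] The module $\Omega^1_S[p]$ is cyclic, and $\Omega^1_S[p^\infty]$ is $p$-divisible.
\item[(c)] For every $n$, each $s\in S$ with $ds\in p^n\Omega^1_S$ has the form $s_0^{p^n}+ps_1^{p^{n-1}}+\dots+p^ns_n$ with $s_i\in S$.
\end{enumerate}
In this case $T_p(W_n\Omega^1_S)$ is free of rank one over $W_n(\hS)$. If in addition $S=\hS$, then these Tate modules have Frobenius-compatible generators if and only if $S$ is an algebra over a perfectoid ring.
\end{maintheorem}

One consequence is a converse to Theorem~\ref{thmA}.

\begin{corollary}\label{converse}
Let $S$ be a $p$-torsion-free $\ZZ_{(p)}$-algebra. Assume either that $\Omega^1_S=p\Omega^1_S$ (as happens when Frobenius is surjective on $S/p$), or that $S=\OO_K$ with $K/\QQ_p$ algebraic. Then $W_n\Omega^1_S[p^r]$ is free of rank one over $W_n(S)/p^r$ for all $n,r$ if and only if $\hS$ is perfectoid.
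\end{corollary}

Theorem~\ref{thmB} and Corollary~\ref{converse} are proved in Section~\ref{secB}.

\begin{example}
Freeness in level one does not imply freeness in all levels. The group ring $S=\ZZ_{(p)}[\QZ]$ has $\Omega^1_S\cong S\otimes\QZ$, so $\Omega^1_S[p^r]\cong S/p^r$ for all $r$. But $\hS$ maps to $\ZZ_p$, so (a) fails.
\end{example}

Our last theorem concerns all degrees. Let $A$ be as in Theorem~\ref{thmA} and $p$-torsion-free. Choose a generator $(\alpha_n)$ of $\varprojlim_F T_p(W_n\Omega^1_A)$, with components $\alpha_n^{(r)}\in W_n\Omega^1_A[p^r]$. For an $A$-algebra $S$, the relative complex $W_n\Omega^*_{S/A}$ of Langer and Zink \cite{LZ04} is the quotient of $W_n\Omega^*_S$ by the ideal generated by $W_n\Omega^1_A$ (see \cite[Introduction]{Hes15}). This ideal is $p$-divisible, so there are maps
\[
\mu_r\colon W_n\Omega^{q-1}_{S/A}/p^r\longrightarrow W_n\Omega^q_S[p^r],\qquad x\longmapsto \alpha_n^{(r)}x.
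\]
As in Bouis \cite{Bou23}, we say that $S$ is \emph{$p$-cotangent smooth} over $A$ if $S$ is $p$-torsion-free and $L_{(S/p)/(A/p)}$ is a flat module in degree zero. It is \emph{$p$-Cartier smooth} if, in addition, the inverse Cartier map of $S/p$ over $A/p$ is bijective in every degree.

\begin{maintheorem}\label{thmC}
Let $p$ be any prime, let $A$ be a $p$-torsion-free $\ZZ_{(p)}$-algebra with perfectoid completion, and let $S$ be a $p$-cotangent smooth $A$-algebra. The maps $\mu_r$ are bijective for all $n$, $q$ and $r$ if and only if $S$ is $p$-Cartier smooth over $A$. In this case
\[
T_p(W_n\Omega^q_S)\cong T_p(W_n\Omega^1_A)\otimes_{W_n(\hA)}\big(W_n\Omega^{q-1}_{S/A}\big)^\wedge .
\]
\end{maintheorem}

The proof is in Section~\ref{secC}. The $p$-Cartier smooth algebras include the smooth $A$-algebras, their filtered colimits and their completions. If $A$ is a valuation ring, they include every valuation ring extension of $A$ \cite{Bou23}. We do not describe the torsion in degrees $q\geq2$ for algebras outside this class.

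\begin{remark}
Several of our methods come from earlier work. In level one, the generator $p^{-r}d\xi$ appears in \cite[Section~3]{DP}. The link between $\Omega^1_{W_n(A)}$ and the Breuil-Kisin twist appears, for rings of integers of perfectoid fields, in \cite{BMS}. The divided Frobenius on the differentials of Witt vectors is due to Borger and Wieland and to Hesselholt; see \cite{Hes15}. The induction in Section~\ref{secB} adapts the one in \cite{Hes06} and \cite{DP}, with maps to valuation rings taking the place of roots of unity. The iterated Cartier operators in Section~\ref{secC} go back to Illusie \cite{Ill79}, and were used for Cartier smooth $\FF_p$-algebras by Kelly and Morrow \cite{KM21}.
\end{remark}

\begin{notation}
Rings are commutative $\ZZ_{(p)}$-algebras. The words torsion, divisible and complete refer to $p$, and complete includes separated. Differentials and cotangent complexes are taken over $\ZZ$ unless a base is shown. Perfectoid rings are those of \cite[Definition~3.5]{BMS}. We write $a\sim b$ if $a$ is a unit multiple of $b$.

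The Tate module $T_pM=\Hom(\QZ,M)$ is torsion-free and complete, and we write $\beta^{(r)}\in M[p^r]$ for the components of $\beta\in T_pM$. If $M[p^\infty]$ is divisible, then $T_pM/p^r=M[p^r]$ and $T_pM\otimes\QZ=M[p^\infty]$.
\end{notation}

\section{Algebraic preliminaries}

This section collects what we need about Witt complexes, Witt vectors and valuation rings.

A \emph{Witt complex} over $S$ consists of anticommutative graded rings $E_n^*$ with $E_0^*=0$, ring maps $W_n(S)\to E^0_n$, graded derivations $d$ of degree one, graded ring maps $R,F\colon E^*_{n+1}\to E^*_n$, and additive maps $V\colon E^*_n\to E^*_{n+1}$. The maps $R,F,V$ are compatible with those on Witt vectors, and $R$ commutes with $F$, $V$ and $d$. With $\iota=[-1]d[-1]$, one requires
\begin{gather*}
FV=p,\qquad V(F(x)y)=xV(y),\qquad FdV=d+\iota,\\
dd=\iota d,\qquad Fd[s]=[s]^{p-1}d[s].
\end{gather*}
We have $p\iota=0$, and $\iota=0$ if $p$ is odd or $n=1$. The axioms imply $dF=pFd$ and $Vd=pdV$. The de\thinspace Rham-Witt complex is the initial Witt complex. For the following facts, see \cite{HM04} and \cite[Section~3.2]{HM03} when $p$ is odd, and \cite[Sections~3 and~4.2]{Cos08} and \cite[Section~4]{Hes15} when $p=2$.

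\begin{proposition}\label{basic}
Let $S$ be a ring.
\begin{enumerate}
\item We have $W_n\Omega^0_S=W_n(S)$ and $W_1\Omega^*_S=\Omega^*_S$. The ring $W_n\Omega^*_S$ is generated by $W_n(S)$ and $dW_n(S)$.
\item The map $R\colon W_{n+1}\Omega^q_S\to W_n\Omega^q_S$ is surjective, with kernel $V^n\Omega^q_S+dV^n\Omega^{q-1}_S$.
\item Additively, $W_n\Omega^q_{S[x]}$ is the direct sum of copies of the groups $W_m\Omega^q_S$ and $W_m\Omega^{q-1}_S$, embedded as
\begin{gather*}
W_n\Omega^q_S\cdot[x]^i,\qquad W_n\Omega^{q-1}_S\cdot[x]^id[x],\\
V^s(W_{n-s}\Omega^q_S\cdot[x]^j),\qquad dV^s(W_{n-s}\Omega^{q-1}_S\cdot[x]^j),
\end{gather*}
where $i\geq0$, $1\leq s<n$, and $j\geq1$ is prime to $p$.
\end{enumerate}
\end{proposition}

If $P_\bullet\to S$ is a simplicial resolution, then
\begin{equation}\label{H0}
H_0(W_n\Omega^q_{P_\bullet})=W_n\Omega^q_S .
\end{equation}
Indeed, reflexive coequalizers of sets commute with finite products, and hence with $W_n$. So the left side is a Witt complex over $S$, and it inherits the universal property.

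If $S$ has bounded torsion, the $V$-filtration shows that $W_n(S)\to W_n(\hS)$ becomes an isomorphism after applying $\otimes^L\ZZ/p$, and that $W_n(S)^\wedge=W_n(\hS)$. If $S$ is complete, then $y\in W_n(S)$ is a unit if and only if its first coordinate is a unit. Equivalently, $F^{n-1}(y)$ is a unit.

We next recall some facts from \cite[Section~3]{BMS}. Let $A$ be complete, and let $\varphi$ be the Frobenius of $\Ainf=W(A^\flat)$. There is an isomorphism $\Ainf\cong\varprojlim_FW_n(A)$. Its projections $\tth_n$ satisfy
\[
F\tth_{n+1}=\tth_n,\qquad R\tth_{n+1}=\tth_n\varphi^{-1},\qquad \theta=\tth_1\varphi .
\]
Suppose that $A$ is perfectoid. An element $\xi=(\xi_0,\xi_1,\dots)$ of $\ker\theta$ generates $\ker\theta$ if and only if $\xi_1$ is a unit. In particular, maps of perfectoid rings preserve generators. For such a $\xi$, the map $\tth_n$ is surjective, and its kernel $I_n$ is generated by the non-zero-divisor
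\[
\txi_n=\varphi(\xi)\cdots\varphi^n(\xi).
\]
Some $\pi\in A$ with $\pi^p\sim p$ has a compatible system of $p$-power roots. Furthermore $A$ is reduced, it has bounded torsion, and $A/A[p^\infty]$ is perfectoid \cite[Section~2.1.3]{CS24}.

A torsion-free ring $S$ is root closed if and only if $\hS$ is. If $S$ contains an element $\pi$ with $\pi^p\sim p$, then $S$ is root closed if and only if $s^p\in pS$ implies $s\in\pi S$. By \cite[Lemma~3.10]{BMS}, a complete torsion-free ring containing such a $\pi$ is perfectoid if and only if it is root closed and Frobenius is surjective modulo~$p$.

\begin{lemma}\label{xi}
Let $A$ be a perfectoid ring and let $n\geq1$.
\begin{enumerate}
\item We have $\tth_n(\varphi^{n+1}\xi)=pu_n$ for a unit $u_n\in W_n(A)$.
\item For $y\in W_{n+1}(A)$, we have $F^n(y)\in p^nA$ if and only if $R(y)\in\tth_n(\xi)W_n(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
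Since $R^n\tth_{n+1}=\theta\varphi^{-n-1}$, the element $\tth_{n+1}(\varphi^{n+1}\xi)$ generates the ideal $\ker R^n=VW_n(A)$. Write it as $V(u_n)$. Then $V(1)=yV(u_n)=V(F(y)u_n)$ for some $y$, so $u_n$ is a unit. Applying $F$ gives (1).

It follows that $\theta(\varphi^i\xi)=F^{i-1}(pu_i)\sim p$ for $i\geq1$, so $\theta(\txi_n)\sim p^n$. Write $y=\tth_{n+1}(\varphi x)$. Then $R(y)=\tth_n(x)$ and $F^n(y)=\theta(x)$, and both conditions in (2) say that $x\in(\xi,\txi_n)$.
\end{proof}

The second part has an analogue for rings which are not perfectoid.

\begin{lemma}\label{rho}
Let $S$ be complete and root closed, and let $n\geq1$. Suppose that $\rho\in W_{n+1}(S)$ satisfies $F^n(\rho)=0$, and that its first coordinate $t$ satisfies $t^{p^n}\sim p$. Then, for $y\in W_{n+1}(S)$, we have $F^n(y)\in p^nS$ if and only if $R(y)\in R(\rho)W_n(S)$. In particular $R(\rho)$ divides $p^n$, and so it is a non-zero-divisor.
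\end{lemma}

\begin{proof}
Because $F^nV^n=p^n$, it suffices to show that $\rho$ generates $\ker F^n$. We use induction on $n$. Let $F^n(x)=0$. The first coordinate of $x$ satisfies $x_0^{p^n}\in pS$, so $x_0\in tS$. Thus $x-[x_0/t]\rho=V(x')$ with $F^{n-1}(x')=0$. If $n=1$, then $x'=0$. If $n\geq2$, the first coordinate of $F(\rho)$ is congruent to $t^p$ modulo $p$, and so it is a unit multiple of $t^p$. By induction $x'=F(\rho)x''$, and then $V(x')=\rho V(x'')$.
\end{proof}

Many statements will be tested on valuation rings.

\begin{definition}
A \emph{point} of $S$ is a ring map $S\to\OO$, where $\OO$ is a complete valuation ring whose fraction field is algebraically closed of characteristic zero.
\end{definition}

Such a ring $\OO$ is perfectoid, and $\OO[1/p]$ is its fraction field. A valuation ring in which $p$ is a non-zero non-unit has a point which is local and is injective modulo every $p^r$. To obtain one, extend the valuation to an algebraic closure and complete $p$-adically (see \cite[Section~2]{DP}).

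\begin{lemma}\label{points}
Let $S$ be torsion-free, and let $S^+$ be its integral closure in $S[1/p]$.
\begin{enumerate}
\item Every prime of $S$ containing $p$ is the preimage of the maximal ideal under some point. In particular, an element of $\hS$ which is a unit at every point is a unit.
\item An element of $S[1/p]$ which is integral at every point lies in $S^+$.
\item If $S$ is root closed, then $pS^+\subseteq S$, and there is a torsion-free perfectoid $S$-algebra $B$ such that $S/p^r\to B/p^r$ is injective for all $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The given prime $\mathfrak p$ contains a minimal prime $\mathfrak q$, and $p\notin\mathfrak q$. Take a valuation ring dominating $(S/\mathfrak q)_{\mathfrak p}$, and then a point of that ring as above.

(2) Let $y=s/p^r\notin S^+$. By the valuative criterion for integrality, $S$ maps to a valuation ring of characteristic zero in which $p^r\nmid s$. Take a point of that ring as above.

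(3) If $y\in S^+$, then $p^NS[y]\subseteq S$ for some $N$. Thus $(py)^{p^N}\in S$, and so $py\in S$.

Consider the class of complete, root closed rings in which every element is a $p$-th power. Its members are perfectoid, and it is closed under products. It therefore suffices to find, for each $y\in S[1/p]\setminus S$, an $S$-algebra $B_y$ in this class such that the image of $y$ in $B_y[1/p]$ is not in $B_y$. If $y\notin S^+$, a point will do.

Otherwise $T=S[y]$ is finite over $S$, and $T[1/p]=S[1/p]$. If $\Spec T\to\Spec S$ were a universal homeomorphism, then some $y^{p^k}$ would lie in $S$ by \cite[Tag~0CNF]{Stacks}, contradicting root closedness. The map is finite and surjective, so it is not universally injective. Hence there are maps $g_1,g_2$ from $T$ to a field $k$, necessarily of characteristic $p$, which agree on $S$ and differ on $y$. By (1), after enlarging $k$, we can factor $g_i$ as a point $T\to\OO_i$ followed by a local map $\OO_i\to k$. Put $B_y=\OO_1\times_k\OO_2$. This ring is complete, since it contains $p(\OO_1\times\OO_2)$. Because Frobenius is injective on $k$, it contains each element of $\OO_1[1/p]\times\OO_2[1/p]$ whose $p$-th power it contains. So $B_y$ lies in our class. It contains the image of $S$ but not that of $y$.
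\end{proof}

\section{On torsion in the K\"ahler differentials of Witt vectors}

In this section we compute the torsion of $\Omega^1_{W_n(A)}$. Let $A$ be perfectoid, and regard $W_n(A)$ as a quotient of $\Ainf$ by $\tth_n$. Since $L_{\Ainf}\otimes^L\FF_p=L_{A^\flat/\FF_p}=0$, the prime $p$ acts invertibly on $L_\Ainf$, and in particular on $\Omega^1_\Ainf$.

\begin{proposition}\label{kahler}
Let $A$ be a perfectoid ring. Then $\Omega^1_{W_n(A)}$ is divisible, and the map
\[
I_n/I_n^2\otimes\QZ\longrightarrow\Omega^1_{W_n(A)}[p^\infty],\qquad x\otimes p^{-r}\longmapsto\tth_n(p^{-r}dx)
\]
is an isomorphism. Moreover $H_1(L_{W_n(A)})\otimes\QZ=0$.
\end{proposition}

\begin{proof}
Put $W=W_n(A)$ and $U=\Omega^1_\Ainf\otimes_\Ainf W$. There is an exact sequence
\[
H_1(L_\Ainf\otimes^L_\Ainf W)\to H_1(L_W)\to I_n/I_n^2\xrightarrow{d}U\to\Omega^1_W\to0,
\]
in which $p$ acts invertibly on the first term and on $U$.

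We claim that $d[1/p]$ is injective. The ring $W[1/p]\cong A[1/p]^n$ is reduced. It therefore embeds into the product of its localizations at minimal primes, and these are fields of characteristic zero. Such a field is formally smooth over $\ZZ$, so the localized conormal sequence is exact on the left. Since $I_n/I_n^2$ is free over $W$, the claim follows.

Thus $\ker d$ is the torsion submodule of $I_n/I_n^2$. If $\Lambda$ is the image of $d$, then the torsion of $\Omega^1_W=U/\Lambda$ is $\Lambda[1/p]/\Lambda=I_n/I_n^2\otimes\QZ$. Finally, $H_1(L_W)$ is an extension of a torsion group by a divisible group, which gives the last assertion.
\end{proof}

\begin{corollary}\label{reduce}
Let $A$ and $B$ be as in Theorem~\ref{thmA}. Then $\Omega^1_{W_n(A)}$ is divisible, and $\Omega^1_{W_n(A)}[p^\infty]\to\Omega^1_{W_n(B)}[p^\infty]$ is an isomorphism.
\end{corollary}

\begin{proof}
By derived base change, $L_{W_n(A)}\to L_{W_n(\hA)}$ is an isomorphism after applying $\otimes^L\ZZ/p$. This gives the divisibility. It is then also an isomorphism after applying $\otimes^L\QZ$. So the last assertion of Proposition~\ref{kahler} and the universal coefficient sequence show that the composite
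\[
H_1(L_{W_n(A)}\otimes^L\QZ)\twoheadrightarrow\Omega^1_{W_n(A)}[p^\infty]\to\Omega^1_{W_n(\hA)}[p^\infty]
\]
is bijective. Hence the second map is bijective. To pass from $\hA$ to $B$, apply Proposition~\ref{kahler} to both rings. The generator $\txi_n$ is preserved, and $W_n(\hA)\to W_n(B)$ is surjective with torsion kernel.
\end{proof}

\begin{corollary}\label{gamma}
Let $B$ be a torsion-free perfectoid ring, and suppose that $\pi^p=pu$ with $u\in B^\times$. Then $\pi^{p-1}d\pi-du$ generates $\Omega^1_B[p]$.
\end{corollary}

\begin{proof}
Lift $\pi$ and $u$ along $\theta$ to $\tilde\pi$ and $\tilde u$. Then $\tilde u$ is a unit, and $\tilde\pi^p$ is a Teichm\"uller element modulo $p^2$. So $\xi=\tilde\pi^p-p\tilde u$ has $\xi_1$ a unit, and it generates $\ker\theta$. By Proposition~\ref{kahler}, the module $\Omega^1_B[p]$ is generated by $\tth_1(p^{-1}d\txi_1)=\theta(p^{-1}d\xi)=\pi^{p-1}d\pi-du$.
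\end{proof}

\section{Proof of Theorem~\ref{thmA}}\label{secA}

We must show that no torsion is lost in passing from $\Omega^1_{W_n(A)}$ to $W_n\Omega^1_A$. We do this by constructing a Witt complex.

\begin{proposition}\label{wittcomplex}
Let $B$ be a torsion-free perfectoid ring. The groups $E_n^0=W_n(B)$, $E^1_n=\Omega^1_{W_n(B)}$ and $E_n^q=0$ for $q\geq2$, with their usual products and maps $R$ and $d$, underlie a Witt complex over $B$. Consequently $\Omega^1_{W_n(B)}\to W_n\Omega^1_B$ is an isomorphism.
\end{proposition}

\begin{proof}
Put $\Ainf=W(B^\flat)$. We have $E_n^1=\Omega^1_\Ainf/N_n$, where $N_n=I_n\Omega^1_\Ainf+\Ainf\, d\txi_n$. The map $R$ is induced by $\varphi^{-1}$. Choose $v\in\Ainf$ with $\tth_{n+1}(v)=V(1)$. Then $\tth_{n+1}(vx)=V(\tth_nx)$ for all $x$, so $vI_n\subseteq I_{n+1}$. Also $v\equiv p$ modulo $I_n$, and hence $v^2\equiv pv$ modulo $I_{n+1}$. On representatives $\omega\in\Omega^1_\Ainf$, define
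\[
F\colon E^1_{n+1}\to E^1_n,\quad \omega\mapsto p^{-1}\omega,\qquad\qquad V\colon E^1_n\to E^1_{n+1},\quad\omega\mapsto pv\,\omega .
\]

We check that these maps are well defined. The submodule $I_n\Omega^1_\Ainf$ is divisible. By Lemma~\ref{xi}(1), if $\tilde u_n$ lifts $u_n$, then
\begin{equation}\label{Fgen}
p^{-1}d\txi_{n+1}\equiv\varphi^{n+1}(\xi)\,p^{-1}d\txi_n\equiv\tilde u_n\,d\txi_n \pmod{I_n\Omega^1_\Ainf}.
\end{equation}
So $F$ is well defined. Modulo $N_{n+1}$ we have
\[
pv\,d\txi_n\equiv v^2d\txi_n=v\,d(v\txi_n)-v\txi_n\,dv\equiv0 .
\]
So $V$ is well defined. It does not depend on the choice of $v$.

Both maps commute with $R$, because $\varphi^{-1}(v)$ is a valid choice of $v$ one level lower. The properties of $v$ listed above and $\Ainf$-linearity show that $F$ is a ring map, that $FV=p$, and that $V(F(x)y)=xV(y)$.

Let $y=\tth_{n+1}(\varphi x)$, and write $\varphi x=x^p+p\delta(x)$. Then $p^{-1}d\varphi(x)=x^{p-1}dx+d\delta(x)$. Applying $\tth_n$ gives
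\begin{equation}\label{Fd}
Fdy=(Ry)^{p-1}dRy+d\Big(\frac{Fy-(Ry)^p}{p}\Big).
\end{equation}
In particular $Fd[b]=[b]^{p-1}d[b]$.

It remains to check that $FdV=d+\iota$ in degree zero. Put $e_n=FdV(1)\in E^1_n$. Any $y\in W_n(B)$ has the form $F(y')$, and
\[
FdV(y)=Fd(V(1)y')=y\,e_n+pFdy'=y\,e_n+dy .
\]
So we need $e_n=\iota$. Since $V(1)^2=pV(1)$, formula \eqref{Fd} gives
\[
e_n=p^{p-2}\,(V(1)-1)\,dV(1)\in E_n^1 .
\]
If $p=2$, then $V(1)-1=[-1]$, and so $e_n=\iota$. If $p$ is odd, we prove $e_n=0$ by induction. We have $e_1=0$, because $V(1)=0$ in $W_1(B)$. If $e_{n-1}=0$, then in $E_n^1$ we have
\[
p\,dV(1)=2V(1)dV(1)=2V(e_{n-1})=0.
\]
As $p\geq3$, it follows that $e_n=0$.

The universal property now gives a map $W_n\Omega^1_B\to E^1_n$. It is a left inverse of the surjection $\Omega^1_{W_n(B)}\to W_n\Omega^1_B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
The module $M=\Omega^1_{W_n(A)}$ is divisible by Corollary~\ref{reduce}, and hence so is its quotient $W_n\Omega^1_A$. So the product of a torsion element with a one-form is zero, and $dd=\iota d=0$. Squares of one-forms also vanish, since $\omega=2\omega'$ gives $\omega^2=4\omega'^2=0$. We obtain a surjection of differential graded rings $\Omega^*_{W_n(A)}\to W_n\Omega^*_A$.

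In degree $q$, compose this surjection with
\[
(p^{iq}R^{n-1-i}F^i)_{0\leq i<n}\colon W_n\Omega^q_A\to(\Omega^q_A)^n.
\]
The composite is induced by the ghost map, so it is an isomorphism after inverting $p$. The kernel of the surjection is therefore torsion. For $q=1$ it is zero, by Corollary~\ref{reduce} and Proposition~\ref{wittcomplex}.

For $q\geq2$ we argue as in \cite[Lemma~6.1]{DP}. Since $M[p^\infty]\otimes_{W_n(A)}M=0$, the prime $p$ acts invertibly on the $q$-th tensor power of $M$. The submodule of alternating relations is divisible. So $p$ acts invertibly on $\Omega^q_{W_n(A)}$, and (1) follows.

For the remaining parts we may assume $A=B$, by Corollary~\ref{reduce}. Proposition~\ref{kahler} gives a natural isomorphism $I_n/I_n^2\cong T_p(W_n\Omega^1_B)$, and (2) follows. Under this isomorphism, $F$ is $p^{-1}$ times the natural map $I_{n+1}/I_{n+1}^2\to I_n/I_n^2$. By \eqref{Fgen}, it sends $\txi_{n+1}$ to $u_n\txi_n$. Units lift along the surjections $F\colon W_{n+1}(B)\to W_n(B)$, so the generators can be rescaled to be compatible under $F$. The limit is therefore free of rank one over $W(B^\flat)$. This limit of the modules $I_n/I_n^2$ is the definition of the Breuil-Kisin twist of the prism $(W(B^\flat),I_1)$; see \cite[Section~2.2]{BL22}.
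\end{proof}

We record the structure maps for later use.

\begin{corollary}\label{alpha}
In the situation of Theorem~\ref{thmA}, there are generators $\alpha_n$ of $T_p(W_n\Omega^1_A)$ with $F\alpha_{n+1}=\alpha_n$. Any such generators satisfy
\[
V(x\alpha_n)=V(x)\alpha_{n+1},\qquad d\alpha_n^{(r)}=0,\qquad R\alpha_{n+1}=z_n\alpha_n\ \text{ with }\ z_n\sim\tth_n(\xi).
\]
We have $z_n\mid p^n$ and $z_1^p\sim p$. A map between two rings as in Theorem~\ref{thmA} sends generators to generators.
\end{corollary}

\begin{proof}
The first formula is the projection formula. The second holds because $W_n\Omega^2_A$ is torsion-free, and the third because $\varphi^{-1}(\txi_{n+1})=\xi\txi_n$. By Lemma~\ref{xi}(2), the element $z_n$ divides $p^n$, and $z_1$ generates the ideal $\{b\in B: b^p\in pB\}=\pi B$, where $\pi^p\sim p$. The last assertion holds because generators of $\ker\theta$ are preserved.
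\end{proof}

\begin{remark}\label{explicit}
Suppose that $B$ contains compatible primitive roots of unity $\varepsilon=(1,\zeta_p,\dots)$. We may then take $\txi_n=\sum_{i<p^n}[\varepsilon]^i$, for which $u_n=1$. We have $([\varepsilon]-1)\sum_{i<p^n}i[\varepsilon]^i\equiv p^n$ modulo $\txi_n$, and so
\[
\tth_n(p^{-r}d\txi_n)=\frac{p^n}{[\zeta_{p^n}]-1}\,d\log[\zeta_{p^{n+r}}].
\]
This element is therefore killed by $p^r$, and it generates $W_n\Omega^1_B[p^r]$. The case $r=1$ answers a question in \cite[Section~1]{DP}.
\end{remark}

\section{Proof of Theorem~\ref{thmB}}\label{secB}

Throughout this section $S$ is torsion-free. Put $D_n=W_n\Omega^1_S[p^\infty]$ and $T_n=T_pD_n$; these are $W_n(\hS)$-modules. Put
\[
Z_n=\{s\in S: ds\in p^n\Omega^1_S\},\qquad K_n=\{s\in S: dV^n(s)\in V^n\Omega^1_S\}.
\]
The relations $V^nd=p^ndV^n$ and $F^ndV^n=d$ show that $p^nS\subseteq K_n\subseteq Z_n$. We let $W_{n+1}(S)$ act on $S$ through $F^n$, and on $D_n$ and $T_n$ through $R$. We begin by relating consecutive levels.

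\begin{lemma}\label{sequence}
Assume that $D_1$ and $D_n$ are divisible. There are natural exact sequences of $W_{n+1}(\hS)$-modules
\begin{gather*}
0\to Z_n/K_n\to D_{n+1}/V^nD_1\xrightarrow{R}D_n\to0,\\
0\to T_p(V^nD_1)\to T_{n+1}\xrightarrow{R}T_n\xrightarrow{g}Z_n/K_n .
\end{gather*}
In the first sequence, $1$ maps to $dV^n(1)$. The map $g$ is surjective if and only if $D_{n+1}$ is divisible.
\end{lemma}

\begin{proof}
By Proposition~\ref{basic}(2), the map $dV^n$ induces an isomorphism $S/K_n\to\ker R/V^n\Omega^1_S$. It is linear, because
\[
y\,dV^n(s)=dV^n(F^n(y)s)-V^n(sF^ndy).
\]
Since $F^nV^n=p^n$, the element $V^n\omega$ is torsion only if $\omega$ is. Now
\[
p^n(dV^ns-V^n\omega)=V^n(ds-p^n\omega),
\]
so $dV^ns-V^n\omega$ is torsion if and only if $ds-p^n\omega\in D_1$. As $D_1$ is divisible, such an $\omega$ exists if and only if $s\in Z_n$. This identifies the kernel in the first sequence.

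The element $c=p^n(p^n-V^n(1))$ annihilates $\ker R$. So if $R(x)$ is torsion, then $cx$ is torsion, and $R(cx)=p^{2n}R(x)$. As $D_n$ is divisible, $R\colon D_{n+1}\to D_n$ is surjective.

Put $Q=D_{n+1}/V^nD_1$. Applying $\Hom(\QZ,-)$ to the first sequence gives
\[
0\to T_pQ\to T_n\xrightarrow{g}Z_n/K_n\to\Ext^1(\QZ,Q)\to0 .
\]
The last term is zero if and only if $Q$ is divisible. Because $V^nD_1$ is divisible, this holds if and only if $D_{n+1}$ is divisible. For the same reason, $T_{n+1}\to T_pQ$ is surjective, with kernel $T_p(V^nD_1)$.
\end{proof}

\begin{lemma}\label{perfcase}
Suppose that $S$ is perfectoid. Then $K_n=p^nS$, and $V^n$ is injective on $D_1$. An element $\beta\in T_n$ is a generator if and only if $g(\beta)$ is a unit of $S/p^n$.
\end{lemma}

\begin{proof}
Here $Z_n=S$, and every $D_n$ is divisible. By Corollary~\ref{alpha}, the map $g$ induces an isomorphism $W_n(S)/z_n\cong S/K_n$. Comparing annihilators with Lemma~\ref{xi}(2), and using that $F^n\colon W_{n+1}(S)\to S$ is surjective, we find $K_n=p^nS$. The element $g(\alpha_n)$ is a unit, and $g(R(y)\alpha_n)=F^n(y)g(\alpha_n)$. This proves the last assertion. Finally, $V^n\colon D_1\to D_{n+1}$ is obtained by applying $\otimes\,\QZ$ to the injection $V^n\colon S\to W_{n+1}(S)$, whose cokernel is torsion-free.
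\end{proof}

We return to a general torsion-free ring $S$. Call $\beta\in T_n$ \emph{primitive} if every point $S\to\OO$ sends it to a generator of $T_p(W_n\Omega^1_\OO)$. By Corollary~\ref{alpha}, the map $F$ preserves primitive elements. If $T_n$ is cyclic, then every primitive element generates it. Indeed, the coefficient of such an element with respect to a generator is a unit at every point, and Lemma~\ref{points}(1) applies to its first coordinate.

\begin{proposition}\label{sufficient}
Assume conditions (a), (b) and (c) of Theorem~\ref{thmB}. Then for all $n\geq1$, we have $K_n=p^nS$, the group $D_n$ is divisible, and $T_n$ is free over $W_n(\hS)$ on a primitive element $\beta_n$.
\end{proposition}

\begin{proof}
Choose $S\to B$ as in Lemma~\ref{points}(3). By (a) and approximation, there are $\pi,u\in S$ with $\pi^p=pu$ and $u\in\hS^\times$. The form $\pi^{p-1}d\pi-du$ is killed by $p$, so by (b) it equals $\beta_1^{(1)}$ for some $\beta_1\in T_1$. By Corollary~\ref{gamma}, the element $\beta_1$ is primitive, and it maps to a generator of $T_p\Omega^1_B$. Since $T_1/p=\Omega^1_S[p]$ is cyclic, so is $T_1$. Thus $\beta_1$ generates $T_1$, and it does so freely because $\hS\to B$ is injective.

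It follows that $D_1\to\Omega^1_B$ is injective. Lemma~\ref{perfcase}, applied to $B$, now shows that $V^n$ is injective on $D_1$ and that $K_n=p^nS$. By (c), the map $F^n\colon W_{n+1}(S)\to Z_n$ is surjective.

Assume that the proposition is known in level $n$. Choose $t,u'\in S$ with $t^{p^n}=pu'$ and $u'\in\hS^\times$. The form $du'-p^{n-1}t^{p^n-1}dt$ lies in the divisible group $D_1$. So $u'\in Z_{n-1}$, and $u'=F^{n-1}(y)$ for some $y\in W_n(S)$. The Witt vector $\rho=[t]-V(y)$ satisfies the hypotheses of Lemma~\ref{rho} over $\hS$ and over every point.

Write $g(\beta_n)=F^n(x)$. By Lemma~\ref{perfcase}, this is a unit at every point, so $x$ is a unit of $W_{n+1}(\hS)$. Therefore $g$ is surjective, and by Lemma~\ref{rho} its kernel is free over $W_n(\hS)$ on $R(\rho)\beta_n$. By Lemma~\ref{sequence}, the group $D_{n+1}$ is divisible, and there is $\beta_{n+1}\in T_{n+1}$ with $R\beta_{n+1}=R(\rho)\beta_n$.

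At a point, we have $R(\rho)\sim z_n$ by Lemmas~\ref{xi}(2) and~\ref{rho}. If $\beta_{n+1}$ maps to $c\,\alpha_{n+1}$ there, then $R(c)z_n\sim z_n$, and so $c$ is a unit. Hence $\beta_{n+1}$ is primitive. So is $F^n\beta_{n+1}$, which therefore generates $T_1$. Consider the commutative diagram with exact rows
\[
\xymatrix{
0\ar[r]&\hS\ar[r]^-{V^n}\ar[d]^{F^n\beta_{n+1}}&W_{n+1}(\hS)\ar[r]^-R\ar[d]^{\beta_{n+1}}&W_n(\hS)\ar[r]\ar[d]^{R(\rho)\beta_n}&0\\
0\ar[r]&T_1\ar[r]^-{V^n}&T_{n+1}\ar[r]^-R&\ker g\ar[r]&0.}
\]
The outer vertical maps are bijective, and hence so is the middle one.
\end{proof}

\begin{proposition}\label{necessary}
Assume that $W_n\Omega^1_S[p^r]$ is free of rank one over $W_n(S)/p^r$ for all $n,r\geq1$. Then conditions (a), (b) and (c) hold.
\end{proposition}

\begin{proof}
Since $W_n(S)$ is torsion-free, the hypothesis gives $D_n[p^r]=pD_n[p^{r+1}]$. So every $D_n$ is divisible, and every $T_n$ is free of rank one over $W_n(\hS)$. In particular (b) holds.

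By Lemma~\ref{sequence}, there is $\beta_n\in T_n$ with $g(\beta_n)=1$. It is primitive by Lemma~\ref{perfcase}, so it generates $T_n$. Hence
\begin{equation}\label{Zn}
Z_n=F^nW_{n+1}(S)+K_n .
\end{equation}
Write $R\beta_{n+1}=w_n\beta_n$, and let $\widehat K_n\subseteq\hS$ be the preimage of $K_n/p^nS$. Exactness at $T_n$ says that, for $y\in W_{n+1}(\hS)$,
\begin{equation}\label{wn}
F^n(y)\in\widehat K_n\iff R(y)\in w_nW_n(\hS).
\end{equation}
Put $w=w_1$. Taking $n=1$ and $y=[s]$, we obtain
\begin{equation}\label{root}
s^p\in p\hS\ \Longrightarrow\ s\in w\hS .
\end{equation}
In particular $w\mid p$. By Corollary~\ref{alpha}, we have $w^p\sim p$ at every point. By Lemma~\ref{points}(1), both $w$ and $p/w$ therefore lie in the radical of $p\hS$. Fix $m\geq1$ with $w^m\in p\hS$.

We claim that $p^m\hS^+\subseteq\hS$. Let $y\in\hS^+$. Since $y$ is integral, there is a least $k\geq0$ such that $w^ky^{p^j}\in\hS$ for all $j\geq0$. Suppose that $k\geq m$. Then
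\[
(w^ky^{p^j})^p=w^{(p-1)k}\cdot w^ky^{p^{j+1}}\in p\hS
\]
for all $j$, and \eqref{root} contradicts the minimality of $k$. So $k<m$, which proves the claim.

By Lemmas~\ref{perfcase} and~\ref{points}(2), we have $\widehat K_n\subseteq p^n\hS^+$. So $\widehat K_n\subseteq p\hS$ for every $n>m$. Fix such an $n$, and let $t$ be the first coordinate of $w_n$. Applying \eqref{wn} to a lift of $w_n$ gives $t^{p^n}=pu$ for some $u\in\hS$.

The elements $F^{n-1}\beta_{n+1}$ and $F^{n-1}\beta_n$ are primitive, so they generate $T_2$ and $T_1$. It follows that $F^{n-1}(w_n)\sim w$. Now $F^{n-1}(w_n)\equiv t^{p^{n-1}}$ modulo $p$, and $p/w$ lies in the Jacobson radical. Hence $t^{p^{n-1}}\sim w$, and $pu\sim w^p$. Thus $u$ is a unit at every point, and so it is a unit. We have shown that $t^{p^n}\sim w^p\sim p$. Together with \eqref{root}, this proves (a).

Lemmas~\ref{points}(3) and~\ref{perfcase} now give $K_n=p^nS$. So (c) follows from \eqref{Zn}.
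\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Propositions~\ref{sufficient} and~\ref{necessary} prove everything except the last sentence. Assume that $S$ is complete and satisfies (a), (b) and (c). If $S$ is an algebra over a perfectoid ring, then the images of the elements $\alpha_n$ are primitive by Corollary~\ref{alpha}. So they are Frobenius-compatible generators.

Conversely, let $\beta_n$ be Frobenius-compatible generators, and write $R\beta_{n+1}=w_n\beta_n$. Then $F(w_{n+1})=w_n$, so there is $\xi\in W(S^\flat)$ with $w_n=\tth_n(\xi)=R\tth_{n+1}(\varphi\xi)$ for all $n$. We have
\[
0=g(w_n\beta_n)=\theta(\xi)g(\beta_n)\in S/p^n,
\]
and $g(\beta_n)$ is a unit. Since $n$ is arbitrary, $\theta(\xi)=0$.

At a point, $\xi$ becomes $c\,\xi'$, where $\xi'$ generates $\ker\theta$. The $\beta_n$ are primitive, so Corollary~\ref{alpha} shows that $\tth_1(c)$ is a unit. Hence $c$ is a unit. So $\xi_1$ is a unit at every point, and therefore it is a unit of $S^\flat$. The equation $\theta(\xi)=0$ now gives $\theta([\xi_0])\sim p$. As $S$ is root closed, $\xi_0$ generates the kernel of $S^\flat\to S/p$, and so the perfect ring $S^\flat$ is $\xi_0$-adically complete. Thus $(W(S^\flat),(\xi))$ is a perfect prism, and $W(S^\flat)/\xi$ is perfectoid by \cite[Theorem~3.10]{BS22}. It maps to $S$ by $\theta$.
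\end{proof}

\begin{proof}[Proof of Corollary~\ref{converse}]
One direction is Theorem~\ref{thmA}. For the other, assume (a), (b) and (c). If $S=\OO_K$, then the image of $S\otimes_{\ZZ_p}\Omega^1_{\ZZ_p}$ in $\Omega^1_S$ is divisible, and the quotient is torsion. So $\Omega^1_S$ is the sum of this image and $D_1$, and it is divisible by (b). In both cases we therefore have $Z_1=S$, and (c) shows that Frobenius is surjective on $S/p$. With (a), this implies that $\hS$ is perfectoid.
\end{proof}

\section{Higher degrees}\label{secC}

In this section we prove Theorem~\ref{thmC}. We first treat polynomial algebras, and then pass to a simplicial resolution.

\begin{notation}
Let $A$ be torsion-free with $\hA$ perfectoid. Fix $\pi\in\hA$ with $\pi^p\sim p$, together with compatible $p$-power roots. Put $\pi_n=\pi^{p^{1-n}}$, so that $\pi_n^{p^n}\sim p$. For an $A$-algebra $S$, write
\[
E^q_n=W_n\Omega^q_S,\qquad \bE^q_n=W_n\Omega^q_{S/A},\qquad \Omega^q=\bE^q_1=\Omega^q_{S/A}.
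\]
We have $E_n^q/p^r=\bE_n^q/p^r$. In $\bE$ we have $\iota=0$ and $dV^n(1)=0$. Proposition~\ref{basic}(2) also holds for $\bE$, because $R$ is surjective on the kernels of the maps $E_n\to\bE_n$. For $t\in\ZZ[1/p]$ with $0<t\leq p$, we write $\Omega^*/\pi^t$ for the corresponding quotient of the complex of $\hA/p$-modules $\Omega^*/p$. Finally, $P_\bullet\to S$ is a simplicial resolution by polynomial $A$-algebras.
\end{notation}

The maps $\mu_r$ have a colimit $\mu\colon\bE^{q-1}_n\otimes\QZ\to E^q_n[p^\infty]$ and a limit $\widehat\mu\colon(\bE^{q-1}_n)^\wedge\to T_pE^q_n$. By Corollary~\ref{alpha} and the projection formula, all of these maps satisfy
\begin{equation}\label{mu}
F\mu=\mu F,\qquad V\mu=\mu V,\qquad d\mu=-\mu d,\qquad R\mu=\mu z_nR .
\end{equation}

\begin{lemma}\label{poly}
If $S$ is a polynomial $A$-algebra, then every $\mu_r$ is bijective.
\end{lemma}

\begin{proof}
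For $S=A$ this is Theorem~\ref{thmA}. By \eqref{mu}, the maps $\mu_r$ respect the decomposition of Proposition~\ref{basic}(3), up to sign. So the assertion passes from $S$ to $S[x]$. It also passes to filtered colimits.
\end{proof}

Suppose that $S$ is $p$-cotangent smooth. The complex $\Omega^q_{P_\bullet/A}/p$ computes the derived exterior power of a flat module. So it is a resolution of $\Omega^q/p$, and this module is flat over $S/p$. The universal coefficient sequence then shows that $\Omega^q$ is torsion-free. It follows that $\Omega^q/p^r$ is flat over $S/p^r$ for all $r$.

Frobenius induces an isomorphism $\hA/\pi\cong\hA/p$. The inverse Cartier map is therefore the case $t=1$ of the maps
\[
C_t\colon\Omega^q/\pi^t\to H^q(\Omega^*/\pi^{pt}),\qquad R(x)\mapsto F(x)\quad(x\in\bE_2^q),
\]
defined for $t\in\ZZ[1/p]$ with $0<t\leq1$.

\begin{lemma}\label{cartier}
If $S$ is $p$-Cartier smooth, then every $C_t$ is bijective.
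\end{lemma}

\begin{proof}
Let $s+t=1$ with $s,t>0$. The completion of $\Omega^q$ has no $\pi$-torsion, so there is a commutative diagram with exact rows
\[
\xymatrix{
0\ar[r]&\Omega^q/\pi^s\ar[r]^{\pi^t}\ar[d]^{C_s}&\Omega^q/\pi\ar[r]\ar[d]^{C_1}&\Omega^q/\pi^t\ar[r]\ar[d]^{C_t}&0\\
&H^q(\Omega^*/\pi^{ps})\ar[r]^{\pi^{pt}}&H^q(\Omega^*/\pi^p)\ar[r]&H^q(\Omega^*/\pi^{pt}).}
\]
The left square shows that every $C_s$ is injective. We prove surjectivity by induction on $q$. If $C_t$ is surjective in degree $q-1$, then so is the lower right map in that degree. Hence the lower left map is injective in degree $q$. Since $C_1$ is bijective and $C_t$ is injective, a diagram chase shows that $C_s$ is surjective in degree $q$.
\end{proof}

\begin{proposition}\label{relative}
Let $S$ be $p$-Cartier smooth. Then $(R,F^n)\colon\bE^q_{n+1}\to\bE^q_n\oplus\Omega^q$ is injective, every $\bE^q_n$ is torsion-free, and $H_1(W_n\Omega^q_{P_\bullet}/p)=0$.
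\end{proposition}

\begin{proof}
We use the Bockstein spectral sequence of the torsion-free complex $\Omega^*$. Put $\mathcal Z_n=d^{-1}(p^n\Omega^*)$. Let $\mathcal B_0=0$, and for $n\geq1$ let $\mathcal B_n$ be the image of $p^{1-n}d\mathcal Z_{n-1}$ in $\Omega^*/p$. The page $\mathcal E_n$ is the image of $\mathcal Z_n$ in $(\Omega^*/p)/\mathcal B_n$, with differential $p^{-n}d$. Its boundaries are $\mathcal B_{n+1}/\mathcal B_n$, and its cohomology is $\mathcal E_{n+1}$.

We claim that there are natural isomorphisms of complexes
\begin{equation}\label{pages}
\Omega^*/\pi_n\xrightarrow{\ \sim\ }\mathcal E_n,\qquad R^n(x)\mapsto F^n(x)\quad(x\in\bE^*_{n+1}).
\end{equation}
For $n=0$ this is the identity. Given the claim for $n$, Lemma~\ref{cartier} gives isomorphisms $\Omega^*/\pi_{n+1}\cong H^*(\Omega^*/\pi_n)\cong\mathcal E_{n+1}$. Their composite has the stated form. It is a map of complexes because $dF^{n+1}=p^{n+1}F^{n+1}d$.

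Next we show by induction that $\mathcal Z_n=F^n\bE^*_{n+1}$. By \eqref{pages}, every element of $\mathcal Z_n$ has the form $F^nx+p^{1-n}d\beta+p\gamma$ with $\beta,\gamma\in\mathcal Z_{n-1}$. If $\beta=F^{n-1}y$ and $\gamma=F^{n-1}y'$, then this element is $F^n(x+dVy+Vy')$.

Now suppose that $x=V^n\omega+dV^n\beta\in\ker R$ satisfies $F^nx=p^n\omega+d\beta=0$. Then $\beta=F^ny$ for some $y$, and so $\omega=-F^ndy$. Therefore
\[
x=-V^n(1)\,dy+d(V^n(1)y)=0.
\]
We obtain exact sequences
\begin{equation}\label{graded}
0\to G_n^q\to\bE^q_{n+1}\xrightarrow{R}\bE^q_n\to0,\qquad G^q_n=p^n\Omega^q+d\Omega^{q-1}\subseteq\Omega^q,
\end{equation}
in which $F^n$ identifies $\ker R$ with $G^q_n$. This proves the first two assertions.

Everything above is functorial in $p$-Cartier smooth algebras, and these include the $P_i$. Call a functor $G$ on such algebras \emph{good} if $G(P_\bullet)\to G(S)$ is a quasi-isomorphism after applying $\otimes^L\ZZ/p$. In a short exact sequence of functors, if two terms are good, then so is the third.

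We have seen that $\Omega^q$ is good. Hence so are its completion and the quotients $\Omega^q/\pi_n$. By Lemma~\ref{cartier}, the cohomology groups of $\Omega^*/\pi_n$ are good. By induction on the degree, so are its cycles and its boundaries. By \eqref{pages}, every $\mathcal B^q_n$ is then good. We have $G_0^q=\Omega^q$, and multiplication by $p^n$ gives $(\Omega^q/p)/\mathcal B^q_{n+1}\cong G^q_n/G^q_{n+1}$. So every $G^q_n$ is good, and by \eqref{graded} every $\bE^q_n$ is good. As $\bE^q_n$ takes torsion-free values, the last assertion follows.
\end{proof}

The next lemma shows that the torsion classes do not vanish in level one.

\begin{lemma}\label{levelone}
If $S$ is $p$-Cartier smooth, then $\widehat\mu\colon(\Omega^{q-1})^\wedge\to T_p\Omega^q_S$ is injective.
\end{lemma}

\begin{proof}
Put $X=\Omega^{q-1}$. It suffices to show that $\alpha_1^{(r+1)}\omega\neq0$ whenever $\omega\in X\setminus p^rX$.

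We first find a point which detects $\omega$. The ring $S$ is root closed, since $C_1$ is injective in degree zero. By Lemma~\ref{points}, there is a product of points $S\to B=\prod\OO_i$ such that the kernel of $S/p^{r+1}\to B/p^{r+1}$ lies in $p^rS/p^{r+1}S$. By flatness, $\omega$ is non-zero in $X\otimes_SB/p^{r+1}$. So it is non-zero in $X\otimes_SB_{\mathfrak m}/p^{r+1}$ for some maximal ideal $\mathfrak m$ containing $p$. The local rings of a product of valuation rings are valuation rings. Choose a point $B_{\mathfrak m}\to\OO$ which is injective modulo $p^{r+1}$, and let $f\colon S\to\OO$ be the composite. By flatness again, $\omega$ is non-zero in $(\OO/p^{r+1})\otimes_SX$.

Consider the maps
\[
(\OO/p^{r+1})\otimes_SX\xrightarrow{f(\alpha_1^{(r+1)})}\Omega^1_\OO[p^\infty]\otimes_SX\longrightarrow\Omega^1_\OO\otimes_SX .
\]
The first is injective, because $f(\alpha_1)$ is a generator and every $X/p^s$ is flat over $S/p^s$. The second is injective, because $\Omega^1_\OO/\Omega^1_\OO[p^\infty]$ is a vector space over $\OO[1/p]$ and so is flat over $\OO$. Thus $f(\alpha_1^{(r+1)})\otimes\omega\neq0$.

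This element is the image of $\alpha_1^{(r+1)}\omega$ under the map $\Omega^q_S\to\Omega^1_\OO\otimes_SX$ given by
\[
\omega_1\cdots\omega_q\longmapsto\sum_i(-1)^{i-1}f(\omega_i)\otimes\omega_1\cdots\omega_{i-1}\omega_{i+1}\cdots\omega_q,
\]
because $\alpha_1^{(r+1)}$ vanishes in $\Omega^1_{S/A}$. Hence $\alpha_1^{(r+1)}\omega\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}: sufficiency]
Let $S$ be $p$-Cartier smooth. Let $(M_\bullet,\partial)$ be the chain complex of $W_n\Omega^q_{P_\bullet}$. By \eqref{H0}, an element of $E^q_n[p]$ is represented by some $x\in M_0$ with $px=\partial y$. Since $H_1(M_\bullet/p)=0$, we can write $y=\partial w+py'$. Then $x-\partial y'$ is a representative which is killed by $p$. So Lemma~\ref{poly} shows that $\mu_1$ is surjective for $S$.

The image of $\mu$ is thus a divisible subgroup of $E^q_n[p^\infty]$ containing $E^q_n[p]$. It is therefore all of $E^q_n[p^\infty]$. It follows that $\mu_r$ is the reduction of $\widehat\mu$ modulo $p^r$, and that $\widehat\mu$ is surjective.

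It remains to prove that $\widehat\mu$ is injective. We use induction on the level, starting from Lemma~\ref{levelone}. Let $x\in(\bE^{q-1}_{n+1})^\wedge$ satisfy $\widehat\mu(x)=0$. By \eqref{mu} and the induction hypothesis, $F^nx=0$ and $z_nRx=0$. Since $z_n\mid p^n$ and the groups are torsion-free, $Rx=0$. The map $(R,F^n)$ of Proposition~\ref{relative} is an injection of torsion-free groups, and its cokernel is killed by $p^n$ because $F^nV^n=p^n$. So it remains injective after completion, and $x=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}: necessity]
Let $S$ be $p$-cotangent smooth, and assume that every $\mu_r$ is bijective. Put
\[
K^q(S)=\{\beta\in\Omega^q_S: dV\beta\in V\Omega^{q+1}_S\},\qquad J^q(S)=p\Omega^q_S+d\Omega^{q-1}_S .
\]
From $Vd=pdV$ and $p\iota=0$ we get $J^q(S)\subseteq K^q(S)$. Applying $F$ shows that the elements of $K^q(S)$ are closed modulo $p$.

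Write $dV(1)=\mu(e)$ with $e\in W_2(A)\otimes\QZ$. We apply the first sequence of Lemma~\ref{sequence} to $A$ with $n=1$. Its kernel is generated by $dV(1)$, and its map $R$ is multiplication by $z_1\sim\pi$ on $A\otimes\QZ$. Hence $R(e)$ generates $\pi^{-1}\hA/\hA$. For $x\in E^q_2$ we have
\begin{equation}\label{ex}
\mu(ex)=dV(1)\,x=dV(Fx)-V(Fdx).
\end{equation}

\emph{Step 1: if $Fx\in K^q(S)$, then $Rx=0$ in $\Omega^q/\pi$.} By \eqref{ex}, we have $\mu(ex)=V\omega$ for some $\omega$. This $\omega$ is torsion, since $FV=p$. So $\omega=\mu(\omega')$, and $ex=V\omega'$ by the injectivity of $\mu$. Applying $R$ gives $R(e)R(x)=0$ in $\Omega^q\otimes\QZ$, which is the assertion.

Step~1 shows that $C_1$ is injective, and that $K^q(S)\cap FE_2^q\subseteq J^q(S)$.

\emph{Step 2: if $\beta\in\Omega^q_S$ is closed modulo $p$, then $\beta\in FE^q_2+K^q(S)$.} Write $d\beta=p\gamma$. Then $dV\beta-V\gamma$ is killed by $p$, so it equals $\mu(y)$ for some $y$. By \eqref{mu}, we have $z_1R(y)=0$. Hence $R(y)=R(ex)$ for some $x\in E_2^q$. Since $p\ker R\subseteq V\Omega^q$, the kernel of $R$ on $\bE^q_2\otimes\QZ$ is the image of $V$. So $\mu(y)-\mu(ex)\in V\Omega^{q+1}_S$, and \eqref{ex} gives $\beta-Fx\in K^q(S)$.

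\emph{Step 3: we have $K^q(S)=J^q(S)$.} Let $P$ be a polynomial $A$-algebra. Step~1 applies to $P$, and by the Cartier isomorphism every form on $P$ which is closed modulo $p$ lies in the image of $F$. So $K^q(P)=J^q(P)$. Put $M_\bullet=\Omega^{q+1}_{P_\bullet}$. We obtain an exact sequence of chain complexes
\[
0\to\Omega^q_{P_\bullet}/J^q(P_\bullet)\xrightarrow{dV}W_2\Omega^{q+1}_{P_\bullet}/VM_\bullet\xrightarrow{R}M_\bullet\to0 .
\]
By \eqref{H0}, it exhibits $K^q(S)/J^q(S)$ as a quotient of $H_1(M_\bullet)$. This quotient is killed by $p$, so it suffices to show that $H_1(M_\bullet)$ is divisible.

We have $H_1(M_\bullet/p)=0$, because $S$ is $p$-cotangent smooth. By Lemma~\ref{poly}, the map $H_0(M_\bullet[p])\to H_0(M_\bullet)$ is identified with $\mu_1$, so it is injective. Let $y\in M_1$ be a cycle, and write $y=\partial w+py'$. Then $\partial y'$ lies in $M_0[p]$ and vanishes in $H_0(M_\bullet)$. Hence $\partial y'=\partial y''$ with $y''\in M_1[p]$. The class of $y$ is then $p$ times the class of the cycle $y'-y''$.

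Steps~2 and~3 show that $C_1$ is surjective. So $S$ is $p$-Cartier smooth.
\end{proof}

\end{document}
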